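# Type $\hat{\mathrm C}$ Brauer loop schemes of any level and polynomial solutions of the boundary qKZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponsaing and Zinn-Justin attached a scheme to each of four boundary conditions of the Brauer loop model on a strip. They stated that the multidegrees of its top-dimensional components solve the quantum Knizhnik–Zamolodchikov (qKZ) equation, and proved this for two of the boundary conditions. We prove it for all four, together with their conjecture that the four schemes are equidimensional. The proof applies to infinite families of schemes, indexed by a level. For irrational loop weight, we show that these families account for every polynomial solution of the qKZ system, whatever the nonzero shift.

## 1. Introduction

### 1.1. Background

On a cylinder, the ground state of the Brauer loop model consists of the multidegrees of the components of the Brauer loop scheme [dGN, DFZJ, KZJ1]. With one more torus parameter, these multidegrees solve a qKZ equation [KZJ2]. Rothbach showed that this scheme is equidimensional (see [KZJ2, §1.1]).

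The model on a strip with closed boundaries was studied in [DF]. Ponsaing and Zinn-Justin [PZJ] treated four boundary conditions: identified (i), closed (c), open (o) and mixed (m). Their qKZ system has parameters $A,\epsilon$ and a shift $s$. Their main result, [PZJ, Theorem 5.1], is that the multidegrees of four symplectic Brauer loop schemes solve this system, with $s=\epsilon$ in types i, c and $s=\epsilon/2$ in types o, m. They leave three questions open.

1. The proof is given only in types i and c. It rests on a classification of Borel orbits (see also [BM, BCE]) that they could not extend to types o and m. In those types, the dimension and the list of components are conjectures [PZJ, §4.3.1].
2. In all four types, the absence of components of smaller dimension is a conjecture.
3. They expect that polynomial solutions exist only for a discrete set of shifts, and that their shifts give the lowest degree [PZJ, §1.2, footnote].

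### 1.2. Results

For each pair of boundaries and each *level* $k\ge1$, even in the mixed case, we define a scheme $E$. The schemes of [PZJ] have level $1$ in types i, c and level $2$ in types o, m.

**Theorem A.** *The top-dimensional components of $E$ are indexed by link patterns. Their multidegrees, weighted by explicit powers of $2$, solve the qKZ system with $s=\epsilon/k$. If some boundary is open, or if $k=1$, then $E$ has no other components.*

The precise statement is Theorem 4.1. It settles the first two questions. The recurrence relations that also appear in [PZJ, Theorem 5.1] follow from the qKZ system [PZJ, §2.3.3]. The third question is answered by a converse.

**Theorem B.** *Let $A,\epsilon$ be linearly independent over $\mathbb Q$, for example indeterminates. Let $s\ne0$, and let the number of sites be $L\ge2$ ($L\geq3$ in type c). The qKZ system has a nonzero polynomial solution if and only if $k=\epsilon/s$ is as follows:*

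| type | i | c | o | m |
|---|---|---|---|---|
| $k$ | $1,2,3,\dots$ | $1,2,3,\dots$ | $2,3,4,\dots$ | $2,4,6,\dots$ |

*The solution is then unique up to a scalar and is given by Theorem A. (In type i with $k\ge2$, one identifies the two boundaries in the type o solution.) The least value of $k$ gives the lowest degree.*

The proofs classify no orbits. We split a matrix $M$ with $M^2=u^kX$ according to the eigenvalues of $X$, as one does for commuting varieties [R]. We also deform the equation to $M^2=\hbar^2+u^kX$, following the usual deformation of a nilpotent orbit to a semisimple one [CG]. The eigenvalues of $X$ and the technique of sweeping and cutting are taken from [KZJ1, KZJ2, PZJ].

Section 2 restricts the possible shifts and proves uniqueness. Section 3 determines the components, and Section 4 proves the qKZ relations. The conjecture of [PZJ] that their schemes are reduced everywhere is not addressed.

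### 1.3. Roots

Let $\Gamma$ be generated by the reflections $\gamma_0(i)=1-i$ and $\gamma_L(i)=2L+1-i$ of $\mathbb Z$. It acts freely, and its orbits are represented by the *sites* $1,\dots,L$. Extend the variables $z_1,\dots,z_L$ by $z_{\gamma_0i}=-z_i-s$ and $z_{\gamma_Li}=-z_i$.

For $0\le i\le L$, put $\alpha_i=z_i-z_{i+1}$. Let $\tau_i$ be the reflection exchanging $z_i$ and $z_{i+1}$, and let $\partial_i=\alpha_i^{-1}(1-\tau_i)$.

## 2. The quantum Knizhnik–Zamolodchikov equation

### 2.1. The Brauer algebra

A *link pattern* is a partition of the sites into *blocks*, which are pairs (*arcs*) or singletons. In type c there is at most one singleton. In the other types there may be any number, each labelled by the boundary to which it is attached. The labels are $\mathsf l$ or $\mathsf r$ in type o, $\mathsf r$ in type m, and $\mathsf l=\mathsf r$ in type i. Put
$$m_\pi=2^{\#\{\text{blocks of }\pi\}}.$$

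For $0<i<L$, the generator $f_i$ exchanges sites $i,i+1$. The generator $e_i$ joins the strands that ended at these sites and creates the arc $(i,i+1)$. A strand with both ends on boundaries has weight $1$, and a closed loop has weight
$$\beta=2(A-\epsilon)/B,\qquad B:=2A-\epsilon .$$

Both boundaries are *open* in types i and o, only the right one is open in type m, and both are *closed* in type c. At an open right boundary, $e_L$ attaches site $L$ and its former partner, if any, to that boundary. The generator $e_0$ is its mirror image.

### 2.2. The qKZ system

With $r(z)=(A+z)(B-z)$, set
$$\check R_i(z)=\frac{B(A-z)+Bz\,e_i+z(A-z)f_i}{r(z)},\qquad 
\check K_i(z)=\frac{A-2z+4z\,e_i}{A+2z}.$$
At a closed boundary, take $\check K_i=1$ instead. The qKZ system for $\Psi=\sum_\pi\psi_\pi\,\pi$ is
$$\check R_i(\alpha_i)\Psi=\tau_i\Psi\quad(0<i<L),\qquad \check K_i(\alpha_i/2)\Psi=\tau_i\Psi\quad(i=0,L).$$

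Let $\pi$ have the arc $(i,i+1)$, and let $\rho$ not have it. The bulk relation is equivalent to
$$(B-\alpha_i)(-\partial_i)\frac{\psi_\rho}{A+\alpha_i}=\frac{\psi_\rho+\psi_{f_i\rho}}{A+\alpha_i},\tag{F}$$
$$r(\alpha_i)(-\partial_i)\psi_\pi=B\sum_{\rho\neq\pi,\ e_i\rho=\pi}\psi_\rho.\tag{E}$$
For a polynomial solution, (F) forces $A+\alpha_i$ to divide $\psi_\rho$.

At a closed boundary, the relation says that every entry is $\tau_i$-invariant. At an open boundary we have $e_i\check K_i=e_i$, so the relation says that
$$\frac{\psi_\rho}{A+\alpha_i}\ \ (e_i\rho\ne\rho)\quad\text{and}\quad\sum_{e_i\rho=\pi}\psi_\rho\ \ (e_i\pi=\pi)\quad\text{are $\tau_i$-invariant}.\tag{K}$$
Setting $\mathsf l=\mathsf r$ sends solutions of type o to solutions of type i.

### 2.3. Polynomial solutions

**Proposition 2.1.** *Under the hypotheses of Theorem B, let $\Psi\ne0$ be a polynomial solution. Then $k=\epsilon/s$ is a positive integer, even in type m, and $\Psi$ is unique up to a scalar.*

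*Its degree in $z$ is $kL(L-1)$ in types i, m, and $k(L(L-1)-2\lfloor L/2\rfloor)$ in type c. In type o, the degree lies between $kL(L-1)$ and $kL(L-1)+L$, and the image of $\Psi$ in type i is nonzero.*

*Proof.* **Step 1: leading terms.** Outside type c we change basis. Singletons carry $v=\mathsf r$ or, in type o, $w=\mathsf l-\mathsf r$. Each arc is replaced by the *modified arc*, equal to the arc minus $v\otimes v$. Let $\theta_i$ act by $1$ if site $i$ carries $v$, and by $-1$ otherwise. In type c put $\theta_i=1$.

Let $p$ count the labels $w$. All generators except $e_0$ preserve $p$. At open boundaries, $2e_L-1=\theta_L$, and $2e_0-1=\theta_1$ up to terms that increase $p$.

Give each $z_i$ weight $1$ and give $w$ weight $-1$. In the top-weight part of $\Psi$, let $\Psi_0$ be the term with least $p$, and let $n$ be its degree in $z$.

Carrying $z_i$ to the right boundary, then to the left one, and back expresses $\Psi(\dots,z_i-s,\dots)$ as a product of $R$- and $K$-matrices applied to $\Psi$. With $\Omega=f-e$ and $\theta=2e-1$, these matrices expand as
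$$\check R(z)=f\Big(1+\frac{B\Omega-\epsilon}{z}+\cdots\Big),\qquad \check K(z)=\theta\Big(1+\frac{A(\theta-1)}{2z}+\cdots\Big).$$
Write $\Omega_{ij}$ for $\Omega$ acting on sites $i,j$. In types i, c, o, the first nontrivial order is the usual classical limit
$$s\frac{\partial\Psi_0}{\partial z_i}=\Bigg[\sum_{j\ne i}\Big(\frac{\epsilon-B\Omega_{ij}}{z_i-z_j}+\frac{\epsilon-B\theta_i\Omega_{ij}\theta_i}{z_i+z_j}\Big)+\frac{A(1-\theta_i)}{z_i}\Bigg]\Psi_0.\tag{2.1}$$

**Step 2: type m.** Here the leading order gives $\theta_i\Psi_0=\Psi_0$ for all $i$, so $\Psi_0=\psi_0\,v^{\otimes L}$. To the next order, apply the linear form equal to $1$ on every link pattern. It is $\theta_i$-invariant and kills $\Omega_{ij}v^{\otimes L}$, so
$$\frac{\partial\psi_0}{\partial z_i}=k\sum_{j\ne i}\Big(\frac1{z_i-z_j}+\frac1{z_i+z_j}\Big)\psi_0.$$
Thus $\psi_0$ is proportional to $\prod_{i<j}(z_i^2-z_j^2)^k$. It is symmetric by the bulk relations, so $k$ is a positive even integer. Uniqueness of the leading term gives uniqueness of $\Psi$. We exclude type m for the rest of the proof.

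**Step 3: $\Psi_0$ does not vanish on $z_1=z_2$.** In types i and o, the operator $\Omega'_{ij}=\frac12(\Omega_{ij}+\theta_i\Omega_{ij}\theta_i)$ kills basis vectors with $v$ at $i$ or $j$. On the others it acts as $f-e$ for modified arcs, with loop weight $\beta-1$.

If $(a,b)$ is a modified arc of a basis vector, then $\Omega'_{aj}+\Omega'_{bj}$ kills that vector for every third site $j$. So on a vector with $c$ modified arcs, $\sum_{i<j}\Omega'_{ij}$ acts by $c(2-\beta)+\binom p2$. Likewise $\sum_{i<j}\Omega_{ij}=\lfloor L/2\rfloor(1-\beta)$ in type c. Since $B(2-\beta)=2A$ and $B(1-\beta)=\epsilon$, Euler's identity and (2.1) give, for every $L$,
$$sn=\begin{cases}\big(L(L-1)+p(p-1)\big)\epsilon+2p(2-p)A&\text{in types i, o},\\ \big(L(L-1)-2\lfloor L/2\rfloor\big)\epsilon&\text{in type c}.\end{cases}\tag{2.2}$$

In our range of $L$, the coefficient of $\epsilon$ is positive, so $s\notin\mathbb QA$. Also $s\notin\mathbb Q(\epsilon-A)$: this is clear in type c, and otherwise follows from $L(L-1)\ne p(p-3)$ for $0\le p\le L$.

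If $\Psi_0$ vanishes to order $\nu$ on $z_1=z_2$, then (2.1) makes $s\nu$ an eigenvalue of $\epsilon-B\Omega_{12}$. The possible eigenvalues are $0$, $2A$ and $2(\epsilon-A)$. Hence $\nu=0$.

For $L=2$, the eigenvalue $0$ forces $p=0$, so $n=2k$. The relations for $\tau_1,\tau_2$ give $\Psi_0(-z)=\theta_1\theta_2\Psi_0(z)=\Psi_0(z)$. Thus $n$ is even and $k$ is a positive integer.

**Step 4: recurrence.** Let $L\ge3$, and let $\varphi_j$ insert an arc at $(j,j+1)$. By (F) we can write
$$\Psi(y,y+A,z_3,z_4,\dots)=\varphi_1\Psi',\qquad \Psi(z_3,y,y+A,z_4,\dots)=\varphi_2\Psi''.$$
Step 3 gives $\Psi'\neq0$. The identity
$$\check R_2(t-A)\check R_1(t)\varphi_2=\frac{r(t-\epsilon)}{r(t)}\varphi_1$$
of [PZJ, Lemma 2.2] gives $r(z_3-y)\Psi'=r(z_3-y-\epsilon)\Psi''$. The vector $\Psi''$ satisfies the left boundary relation of size $L-2$, and $\Psi'$ satisfies all the other relations of that size.

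Let $\nu(t)$ be the order of $\Psi'$ along $z_3-y=t$. The matrices in these relations are invertible and independent of $y$, so $\nu(t)$ is also the order along $-z_3-y=t$. The left boundary relation then yields
$$\nu(t+s)-\nu(t)=\operatorname{ord}_{x=t}\frac{r(x)}{r(x-\epsilon)}.\tag{2.3}$$

As $\nu$ has finite support, the zeros $-A,B$ must match the poles $\epsilon-A,2A$ modulo $s\mathbb Z$. One matching puts both $3A$ and $3A-2\epsilon$ in $s\mathbb Z$, which is impossible. The other gives $k\in\mathbb Z$.

For $k<0$, the finitely supported solution of (2.3) takes negative values. Therefore $k>0$, and $\nu$ is the order of vanishing of $P(t)=\prod_{j=1}^kr(t-js)$. It follows that
$$\Psi'\Big/\prod_{a\ge3}P(z_a-y)P(-z_a-y)\tag{2.4}$$
is a polynomial. Since $P(t+s)/P(t)=r(t)/r(t-\epsilon)$, it solves the whole system of size $L-2$.

**Step 5: uniqueness.** Fix $k$. We show by induction on $L\ge0$ that the solution space has dimension at most one, and that nonzero solutions have $p=0$. For $L\le1$, and for $L=2$ in type c, (2.2) gives $p=n=0$, which proves the claim.

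Otherwise (2.4), with empty product if $L=2$, equals $g(y)$ times the solution of size $L-2$, for some polynomial $g$. By Step 3, $\Psi$ and $\Psi'$ have the same top weight and the same $p$. Hence $p=0$, and (2.2) fixes $\deg g$. A vector space of polynomials in $y$ whose nonzero elements all have the same degree has dimension at most one.

The remaining assertions follow from $p=0$ and (2.2). ∎

## 3. The Brauer loop schemes

### 3.1. Definitions

Let $R$ be the algebra of upper triangular complex matrices indexed by $\mathbb Z$, and let $u=(\delta_{i+2L,j})$. The ideal $u^kR$ consists of the matrices supported on $j-i\ge N:=2Lk$. We write $\equiv$ for congruence modulo this ideal.

Put $\eta_i=1$ for $i=1,\dots,L$ modulo $2L$, and $\eta_i=-1$ otherwise. Each $\gamma\in\{\gamma_0,\gamma_L\}$ defines an anti-involution $(M^\gamma)_{ij}=\eta_i\eta_jM_{\gamma j,\gamma i}$. We write $M^*$ in formulas valid for both. For signs $\kappa=(\kappa_0,\kappa_L)$, set
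$$R^\kappa=\{M\in R: M^{\gamma_0}=\kappa_0M,\ M^{\gamma_L}=\kappa_LM\}.$$
The sign $-$ marks an open boundary. Let $\omega$ be the number of open boundaries. The following facts are immediate for $M\in R^\kappa$.

- Entries in one $\Gamma$-orbit of positions agree up to sign. The *axis entries* $M_{i,\gamma i}$, with $\gamma$ a reflection, are free on open axes and zero on closed ones. Modulo $uR$, the space $R^\kappa$ has dimension $2L^2+(\omega-1)L$.
- We have $uM=\kappa_0\kappa_LMu$. Also $R^\kappa\cap uR=uR^{\kappa'}$, where $\kappa'=(\kappa_L,\kappa_0)$.
- We have $M^2\in R^{++}$. For $L=1$, $R^{++}=\mathbb C[[u]]$.

Fix $k\ge1$, even if $\omega=1$, and define the schemes
$$\tilde E=\{M\in R^\kappa:M^2\equiv0\},\qquad E=\tilde E\cap\{M_{ii}=0\text{ for all }i\}.$$
Their *type* is c if $\omega=0$, and m (or its mirror image) if $\omega=1$. If $\omega=2$, it is i for $k=1$ and o for $k\ge2$.

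At the least level in each type these are the schemes of [PZJ]. In types o and m, the two sign conventions for the symplectic forms differ by conjugation by a diagonal sign matrix, and the periodicity imposed in [PZJ] follows from the two symmetries.

All subschemes below are defined by equations in finitely many entries, so we can work in a finite truncation. Dimensions are always counted modulo $u^kR$. The entries with $j-i=N-1$ do not occur in the equations of $E$.

### 3.2. Group action and multidegrees

The connected group $G=\{g\in R:g^*g=1\}$ has Lie algebra $R^{--}$ and acts by conjugation. A torus acts with weight $A+z_i-z_j$ on the entry $(i,j)$. Unless stated otherwise, multidegrees are taken in the zero-diagonal subspace of $R^\kappa$. We put $\epsilon=ks$.

On the scheme
$$\mathcal Y=\{(M,\hbar)\in R^\kappa\times\mathbb C:M^2\equiv\hbar^2\}$$
define $X\in R^{++}$ by $M^2=\hbar^2+u^kX$. Then $X$ commutes with $M$. Its diagonal entries $x_i$ are $\Gamma$-invariant and have weight $B$. On $E$ they depend only on $M$ modulo $u^kR$.

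For $0\le i\le L$, let $SL_2^{(i)}$ act on the indices $i,i+1$ and their $\Gamma$-images, subject to $g^*g=1$. This group preserves the space
$$\mathfrak n_i=\{M\in R^\kappa: M\text{ has zero diagonal and }M_{i,i+1}=0\}.$$
For $M\in E\cap\mathfrak n_i$ and $g\in SL_2^{(i)}$,
$$gMg^{-1}\in E\iff (gXg^{-1})_{i+1,i}=0.\tag{3.1}$$
For $i=0,L$ this is an axis entry of a self-adjoint matrix, so the condition always holds. In particular, for $i=0,L$, *a component of $E$ contained in $\mathfrak n_i$ is $SL_2^{(i)}$-stable*.

### 3.3. Splitting the sites

For a set $S$ of sites, the matrices supported on $\Gamma S\times\Gamma S$ form a copy of the same setting with $|S|$ sites. We mark its objects by a subscript $S$.

Given a partition $S\sqcup S'$ of the sites, let $\mathfrak m\subset R^{--}$ be the off-block-diagonal part. A superscript $\circ$ denotes the open set where $x_i\ne x_j$ for all $i\in S$, $j\in S'$.

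**Lemma 3.1.** *The map*
$$\mathfrak m\times(\mathcal Y_S\times_{\mathbb C}\mathcal Y_{S'})^\circ\to\mathcal Y^\circ,\qquad(\zeta,M_S,M_{S'})\mapsto e^\zeta(M_S\oplus M_{S'})e^{-\zeta}$$
*is an isomorphism preserving the diagonals of $M$ and $X$. It is smooth on sufficiently deep truncations. It matches the components of $(E_S\times E_{S'})^\circ$ with those of $E^\circ$, raising dimensions by $2k|S||S'|$.*

*Proof.* Work over any commutative $\mathbb C$-algebra. Let $\zeta\in R$ be off-block-diagonal. An off-block entry $(i,j)$ of $e^{-\zeta}Xe^\zeta$ is $(x_i-x_j)\zeta_{ij}$ plus terms that involve only $X$ and entries of $\zeta$ nearer the diagonal. So exactly one $\zeta$ makes $e^{-\zeta}Xe^\zeta$ block diagonal. Since $X^*=X$, uniqueness gives $\zeta^*=-\zeta$.

The matrix $e^{-\zeta}Me^\zeta$ commutes with $e^{-\zeta}Xe^\zeta$, so the same induction on $j-i$ shows that it is block diagonal. This constructs the inverse map. Each side is the product of its truncation with an affine space, so the infinitesimal lifting property passes to truncations.

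For $E$ we may truncate modulo $u^kR$, and then $\dim\mathfrak m=4k|S||S'|$. The relative dimension is locally constant. At $\zeta=0$ it equals
$$\dim\{\zeta\in\mathfrak m:[\zeta,M_S\oplus M_{S'}]\equiv0\}.$$
One of the two parts, say $S$, has all $x_i\ne0$. We can therefore scale $M_{S'}$ to zero inside the open set.

The $(S,S')$ block of $\zeta$ consists of $2|S'|$ independent columns. On each untruncated column space, $M_S^2=u^kX_S$ is injective with cokernel of dimension $2k|S|$. Thus $M_S$ has cokernel of dimension $k|S|$, which is also the dimension of its kernel modulo $u^k$. The relative dimension is $2k|S||S'|$, as required. ∎

### 3.4. One and two sites

**Lemma 3.2.** *Let $L=1$.*

1. *If $\omega=0$, then $E$ is, as a set, $u^{\lceil k/2\rceil}\mathbb C[[u]]$, of dimension $\lfloor k/2\rfloor$.*
2. *If $\omega\ge1$, the nonempty open sets among $\{M_{12}\neq0\}$ and $\{M_{01}\ne0\}$ in the scheme $\{M^2\equiv M_{11}^2\}$ are smooth over the $M_{11}$-line. Their fibres are irreducible of dimension $k+\omega k/2$. The closures $E_{\mathsf r}$, $E_{\mathsf l}$ of their zero fibres cover $E$. These closures coincide in type i, while $M_{01}M_{12}=0$ on $E$ in type o.*

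*Proof.* Part (1) is clear. In (2), $M^2$ is a power series in $u$. It is even if $\omega=1$, since it commutes with $M$. So there are $\omega k/2-1$ equations, and every component of $E$ has dimension at least $k+\omega k/2$.

Where $M_{12}\ne0$, the equations $(M^2)_{1,1+2j}=0$ can be solved successively for $M_{2,1+2j}$. The case $M_{01}\ne0$ is symmetric.

The rest of $E$ consists of matrices $uM'$. It is a point if $k=1$. Otherwise it is defined by $M'^2\in u^{k-2}R$, and by induction it has dimension
$$(k-2)(1+\omega/2)+1+\omega=k+\omega k/2-1.$$
It therefore contains no component.

Finally, there are no equations in type i, and $(M^2)_{02}=M_{01}M_{12}$ is an equation in type o. ∎

**Lemma 3.3.** *Let $L=2$. The open set $M_{12}\ne0$ of the scheme $\{M^2\equiv M_{11}^2\}$ is smooth over the $M_{11}$-line, with irreducible fibres of dimension $(4+\omega)k$. On it, $M_{22}=-M_{11}$.*

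*Proof.* Separate odd and even indices and write
$$M=\begin{pmatrix}\mathbf a&\mathbf b\\ \mathbf c&\mathbf d\end{pmatrix}.$$
The blocks lie in the one-site algebra $R_1$, with $\mathbf b$ invertible and $\mathbf c$ strictly upper triangular. The symmetries say that $\mathbf b,\mathbf c\in R_1^\kappa$ and $\mathbf d=\kappa\mathbf a^*$.

Put $\mathbf p=\mathbf{ab}$, an arbitrary element of $R_1$ commuting with $u$. The first block row of the equations reads
$$\mathbf p+\mathbf p^*\equiv0,\qquad \mathbf c\equiv\mathbf b^{-1}(M_{11}^2-\mathbf a^2).$$
Given the first congruence, the expression for $\mathbf c$ has the required symmetry and zero diagonal, and $M_{22}=-M_{11}$.

Substitution gives the second block row modulo $u^kR_1$. The only equation left is $X_{21}=0$, where $X=u^{-k}(M^2-M_{11}^2)$. It follows from $0=[M,X]_{11}=M_{12}X_{21}$.

The free parameters are $\mathbf b$, $\mathbf p\in R_1^{--}$ and $M_{2,1+N}$. They number $(1+\omega)k+3k+1$, and $M_{11}=\mathbf p_{11}/\mathbf b_{11}$. ∎

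We call the closure of the zero fibre the *arc component*. On it $x_1=x_2$, because $[M,X]_{12}=0$. Also $M_{01}=M_{23}=0$, because $(M^2)_{02}=(M^2)_{13}=0$.

### 3.5. Irreducible components

**Lemma 3.4.** *Let $L\ge2$ and let $Y\subset E$ be irreducible. There are $Q\in R^\kappa$ and a set $S$ of one or two sites with the following properties.*

1. *$Y+\mathbb CQ\subset E$.*
2. *For generic $M\in Y$, the difference $x_a(M+cQ)-x_a(M)$ is zero for $a\notin S$. It is one and the same nonconstant function of $c$ for $a\in S$.*
3. *The principal submatrix of $Q$ on $[1,L]$ is zero. If $k\ge2$, so is the principal submatrix on any $2L$ consecutive indices.*

*Proof.* Choose $0<t_1<\dots<t_L<\frac12$, and extend by $t_{\gamma_0i}=-t_i$, $t_{\gamma_Li}=1-t_i$. Call $t_j-t_i$ the *length* of $(i,j)$. Then $u^kR$ consists of the matrices supported in length at least $k$. Let $\lambda$ be the least length of an entry that is not identically zero on $Y$.

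Suppose first that $\lambda<k/2$ for some choice with $1,t_1,\dots,t_L$ linearly independent over $\mathbb Q$. Then $\lambda\notin\mathbb Z$. Otherwise some entry $(M^2)_{a,a+4L\lambda}=\pm M_{a,a+2L\lambda}^2$ would be nonzero, although its length is less than $k$. Hence the positions of length $\lambda$ form the $\Gamma$-orbit of a single position $(i,j)$.

Take $Q$ supported on the orbit of $(j,i+N)$, with $Q_{j,i+N}=1$. This is possible: if $(i,j)$ lies on an open axis then so does $(j,i+N)$, because $k$ is even when $\omega=1$. Since $Q$ has length $k-\lambda$, we get $MQ\equiv QM\equiv Q^2\equiv0$. Adding $cQ$ changes $x_i$ and $x_j$ by $cM_{ij}$ and leaves the other sites alone.

If there is no such choice, then $\lambda\ge k/2$ for all $t$, by continuity. Pick a position $(i,j)$ of length exactly $k/2$. For even $k$, take $(1,1+N/2)$. For odd $k$, choose $t_1+t_2=\frac12$ and take $(0,2+L(k-1))$.

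Let $Q$ be nonzero exactly on the orbits of $(i,j)$ and $(j,i+N)$. Every matrix of $R^\kappa$ supported in length at least $k/2$ lies in $E$ and has $x_i=x_j=M_{ij}M_{j,i+N}$. This gives (1) and (2).

In both cases $Q$ has length at least $k/2$, which gives (3). ∎

Given a link pattern $\pi$, place on each block a generic point of the corresponding variety from §3.4. These varieties are cones, and $x$ is nonzero on them, except possibly on a closed singleton. So distinct blocks have distinct values of $x$.

By Lemma 3.1, the resulting block-diagonal matrices lie on a unique component $E_\pi$ of $E$, and their $G$-conjugates are dense in it. Its dimension is
$$d=\begin{cases}kL^2-\lceil k/2\rceil&\text{if $\omega=0$ and $L$ is odd},\\ kL^2+\omega kL/2&\text{otherwise}.\end{cases}\tag{3.2}$$
Call the case $\omega=0$, $L$ odd, $k\ge2$ *exceptional*.

**Proposition 3.5.** *The $E_\pi$ are exactly the top-dimensional components of $E$. There are no others if $\omega\ge1$ or $k=1$. Outside the exceptional case, $E_\pi$ has multiplicity $1$ in $E$ and multiplicity $m_\pi$ in $\tilde E$.*

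*Proof.* Given a component, partition the sites by the generic values of $x$. Lemma 3.1 decomposes it into components $C_S\subset E_S$ on each of which all $x_a$ agree. Since $C_S+\mathbb CQ=C_S$ in Lemma 3.4, we have $|S|\le2$.

So let $L=2$, and let $C$ be a component on which $x_1=x_2$. Then $M_{23}=0$ on $C$, since otherwise varying the free entry $M_{3,2+N}$ would change $x_2$ alone. Similarly $M_{01}=0$. Thus $C$ is stable under $H=SL_2^{(0)}\times SL_2^{(2)}$.

Suppose that $C$ is not the arc component, so that $M_{12}=0$ on $C$. By $H$-stability the whole block $\{0,1\}\times\{2,3\}$ vanishes, as does its mirror image. Hence $M=uM'$, with $M'$ block upper triangular for the pairs $\{2a,2a+1\}$.

For $k\le2$, the linear space of all such $M$ lies in $E$, so it equals $C$. If $k=2$, then $x_1\ne x_2$ generically on it, a contradiction. If $k=1$, then $x=0$ on it, contradicting Lemma 3.4.

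For $k\ge3$, the diagonal blocks of $M'$ are nilpotent. So $M'$ is $H$-conjugate to a point of the scheme $E'$ of level $k-2$ and signs $\kappa'$. Conversely $H\cdot uE'\subset E$. Hence $C$ is the closure of $H\cdot uC'$ for a component $C'$ of $E'$. As $x_1=x_2$ on $C'$, this component is itself $H$-stable. By induction,
$$C=uC',\qquad\dim C\le(4+\omega)(k-2)+6+2\omega=(4+\omega)k-2.\tag{3.3}$$

By Lemma 3.1, the *defect* $k|S|^2+\omega k|S|/2-\dim C_S$ is additive. It is $0$ for arcs and for singletons with $\omega\ge1$. It is $\lceil k/2\rceil$ for closed singletons, and at least $2$ in case (3.3). The total defect is therefore least exactly for link patterns.

For $k\le2$, case (3.3) does not occur. For $k=1$, closed singletons have $x=0$, so there is at most one. For $k\ge3$ and $\omega\ge1$, case (3.3) is excluded in Appendix A. This proves equidimensionality.

Finally, outside the exceptional case, $E$ and $\tilde E$ are given on each block by $M_{11}=0$ and $M_{11}^2=0$ in a scheme smooth over the $M_{11}$-line. Lemma 3.1 gives the multiplicities. ∎

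Ranks of principal submatrices on intervals are $G$-invariant and additive over blocks. If $\pi$ has $a$ arcs, the generic ranks on $E_\pi$ are therefore
$$a\ \text{ on }[1,L];\qquad\text{in type o,}\quad 2a+\#\mathsf r\ \text{ on }[1,2L],\quad 2a+\#\mathsf l\ \text{ on }[1-L,L].\tag{3.4}$$

### 3.6. A deformation

For $\sigma\in\{\pm1\}^L$, let $D_\sigma\in R^\kappa$ be the diagonal matrix with entries $\sigma_a$ at the sites. Write $\pi\sim\sigma$ if every arc of $\pi$ joins opposite signs. For each $\pi$ there are exactly $m_\pi$ such $\sigma$. We only use those $\sigma$ for which some $\pi\sim\sigma$.

Outside the exceptional case, let $Z_\sigma$ be the closure of
$$\{(M,\hbar)\in\mathcal Y:\hbar\ne0,\ \operatorname{diag}M=\hbar D_\sigma\}.$$
In the exceptional case, replace $\hbar^2$ in the definitions of $\mathcal Y$ and $X$ by $q^2$, where $q=\hbar+\sum_{k/2\le j<k}q_ju^j$ has variable coefficients.

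**Proposition 3.6.** *$Z_\sigma$ is irreducible of dimension $d+1$, and*
$$\operatorname{div}_{Z_\sigma}(\hbar)=\sum_{\pi\sim\sigma}[E_\pi].$$

*Proof.* For $\hbar\neq0$, the unipotent matrix $g=(\hbar^{-1}MD_\sigma)^{1/2}$ satisfies $g^*g\equiv1$ and $M\equiv\hbar\,gD_\sigma g^{-1}$. Thus the part $\hbar\ne0$ is a family of orbits of a connected group, and is irreducible.

If $\pi\sim\sigma$, Lemmas 3.1–3.3 show that $\mathcal Y\cap\{\operatorname{diag}M=\hbar D_\sigma\}$ is smooth over the $\hbar$-line near a generic point of $E_\pi$. So $Z_\sigma$ has dimension $d+1$, and $E_\pi$ occurs with coefficient $1$. If an arc of $\pi$ joins equal signs, the relation $M_{22}=-M_{11}$ of Lemma 3.3 forces $\hbar=0$ near such a point, so $E_\pi$ does not occur. By Proposition 3.5 there are no other candidates.

In the exceptional case, use $q^{-1}M$ in place of $\hbar^{-1}M$. The trace of $M$ over $\mathbb C[[u]]$ is congruent to $\pm2q$, so $q$ is a function of $M$ on $Z_\sigma$. Lemmas 3.1 and 3.3 hold with the same proofs for the central series $q^2$, and the arc blocks are smooth over the space of $q$. On the singleton block, $\hbar\ne0$ forces $M\equiv\pm q$. At $\hbar=0$ this is the reduced variety of Lemma 3.2(1), and the argument concludes as before. ∎

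## 4. From the Brauer loop schemes to the loop model

**Theorem 4.1.** *Let $L,k\ge1$, with $k$ even in type m. The scheme $E$ has dimension (3.2), and its top-dimensional components are the $E_\pi$. It is equidimensional if $\omega\ge1$ or $k=1$. The polynomials*
$$\psi_\pi=m_\pi\operatorname{mdeg}E_\pi$$
*solve the qKZ system of the corresponding type with $\epsilon=ks$.*

By Proposition 3.5, only the last assertion remains to be proved.

### 4.1. Sweeping and cutting

We use two standard facts. Let $\mathsf B\subset SL_2^{(i)}$ be the upper triangular subgroup.

**Sweeping** ([KZJ1, Lemma 1], [PZJ, Lemma 5.2]). Let $Y$ be a variety in a representation $V$ of $SL_2^{(i)}$, stable under $\mathsf B$ and the torus. The pushforward of $[SL_2^{(i)}\times_{\mathsf B}Y]$ to $V$ has multidegree $-\partial_i\operatorname{mdeg}_VY$. This is zero if $\dim(SL_2^{(i)}\cdot Y)=\dim Y$.

**Cutting** ([Fu, Theorem 2.4]). If the divisors of two regular functions $F,F'$ on a variety have no common component, then cutting $\operatorname{div}F$ by $F'$ and cutting $\operatorname{div}F'$ by $F$ give the same cycle.

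We also note that, for an upper triangular $2\times2$ matrix $T$ and $g\in SL_2$,
$$(gTg^{-1})_{21}=g_{21}\big(g_{22}(T_{11}-T_{22})-g_{21}T_{12}\big).\tag{4.1}$$

### 4.2. Geometry of the exchange relations

Fix $0<i<L$ and put
$$\mu=M_{i,i+1},\qquad\xi=X_{i,i+1},\qquad\delta=x_i-x_{i+1}.$$
On $E$, the equation $[M,X]_{i,i+1}=0$ reads $\mu\delta=0$. Exactly one factor vanishes identically on each top-dimensional component. It is $\delta$ if the pattern has the arc $(i,i+1)$, and $\mu$ otherwise.

#### 4.2.1. The $f_i$ action

Let $\rho$ not have the arc $(i,i+1)$, so that $E_\rho\subset\mathfrak n_i$. Cut $SL_2^{(i)}\times_{\mathsf B}E_\rho$ by the function $(gXg^{-1})_{i+1,i}$, of weight $B-\alpha_i$. By (3.1), the resulting divisor maps into $E$.

Over $\delta\ne0$, formula (4.1) gives two reduced components. The first keeps $x_i,x_{i+1}$ in place, and the second exchanges them. Each maps injectively, since $g\mathsf B$ is recovered as an eigenline of the $2\times2$ block of $gXg^{-1}$.

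The image of the first component is dense in $E_\rho$. For block-diagonal $M$ we have $\xi=0$, and the second component is represented by the Weyl element. So its image is dense in $E_{f_i\rho}$.

Any other component lies over $\delta=\xi=0$. It maps into $E\cap\{\mu=\delta=0\}$, which has dimension less than $d$, and contributes nothing. Hence
$$(B-\alpha_i)(-\partial_i)\operatorname{mdeg}_{\mathfrak n_i}E_\rho=\operatorname{mdeg}_{\mathfrak n_i}E_\rho+\operatorname{mdeg}_{\mathfrak n_i}E_{f_i\rho}.$$
Since $\operatorname{mdeg}=(A+\alpha_i)\operatorname{mdeg}_{\mathfrak n_i}$ and $m_\rho=m_{f_i\rho}$, this is (F).

#### 4.2.2. The $e_i$ action

In the next lemma, $e_i\rho$ denotes a link pattern, with any factor $\beta$ dropped.

**Lemma 4.2.** *Let $Y\subset E\cap\{\mu=\delta=0\}$ be irreducible of dimension $d-1$. All link patterns $\rho$ with $Y\subset E_\rho$ have the same $e_i\rho$.*

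*Proof.* Let $S$ be the set of sites $a$ with $x_a=x_i$ on $Y$, and let $S'$ be its complement. By Lemma 3.1, each such $\rho$ splits along $S\sqcup S'$, and
$$Y\subset\mathfrak m\times Y_S\times E_{\rho|S'},$$
where $Y_S$ is the closure of the projection of $Y$. Since $\mu=\delta=0$ on $Y_S$, it is a proper subvariety of $E_{\rho|S}$. As $Y$ has codimension one, it is dense in this product. So $Y$ determines $\rho|S'$, and we may assume that all $x_a$ agree on $Y$.

For $L=2$ there is nothing to prove. For $L\ge3$, take $Q$ from Lemma 3.4. The closure of $Y+\mathbb CQ$ has dimension $d$, so it is some $E_{\rho_0}$. The $x_a$ take exactly two generic values on it. Thus $\rho_0$ consists of an arc and a singleton ($L=3$), or of two arcs ($L=4$).

By Lemma 3.4(3), the generic ranks (3.4) are the same on $Y$ and on $E_{\rho_0}$. They are at least as large on any $E_\rho\supset Y$. Hence $\rho$ has as many arcs as $\rho_0$, and its singleton, if any, has the same label. For $L\le4$ these data determine $e_i\rho$. ∎

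From now on in this subsection, $\pi$ ranges over patterns with the arc $(i,i+1)$, and $\rho$ over those without it.

Let $\sigma_i=-\sigma_{i+1}$. On $Z_\sigma$, the equation $[M,X]_{i,i+1}=0$ reads
$$2\sigma_i\hbar\,\xi=\mu\delta.$$
On the open set $\xi\neq0$, Proposition 3.6 therefore gives
$$\operatorname{div}\delta=\sum_{\pi\sim\sigma}[E_\pi],\qquad\operatorname{div}\mu=\sum_{\rho\sim\sigma}[E_\rho].$$
Cutting in the two orders, we obtain on this open set
$$\sum_{\pi\sim\sigma}\operatorname{div}_{E_\pi}\mu=\sum_{\rho\sim\sigma}\operatorname{div}_{E_\rho}\delta .$$

Sum over all $\sigma$ with $\sigma_i=-\sigma_{i+1}$. Each $\pi$ occurs $m_\pi$ times, and each $\rho$ occurs $m_\rho/2$ times. So the cycles
$$\Delta_\pi=2m_\pi\operatorname{div}_{E_\pi}\mu-\sum_{e_i\rho=\pi}m_\rho\operatorname{div}_{E_\rho}\delta$$
add up to zero on $\xi\ne0$. By Lemma 4.2, no subvariety occurs in two of them. Each $\Delta_\pi$ is therefore supported on $\mu=\delta=\xi=0$.

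Sweeping such a subvariety stays inside $E\cap\{\mu=\delta=0\}$, so it does not raise the dimension. Thus $\partial_i\operatorname{mdeg}_{\mathfrak n_i}\Delta_\pi=0$, that is,
$$2\,\partial_i\psi_\pi=B\sum_{e_i\rho=\pi}\partial_i\frac{\psi_\rho}{A+\alpha_i}.$$
Multiply by $-r(\alpha_i)$ and apply (F). Since $f_i$ permutes the patterns in the sum, we obtain (E).

### 4.3. Geometry of the boundary exchange relations

By symmetry it suffices to treat the right boundary. If it is closed, then $\mathfrak n_L$ is the whole zero-diagonal space. Every $E_\pi$ is then $SL_2^{(L)}$-stable, and $\psi_\pi$ is $\tau_L$-invariant.

Suppose that it is open. If $e_L\rho\ne\rho$, then $E_\rho\subset\mathfrak n_L$ by §3.4. So $E_\rho$ is stable, and $\psi_\rho/(A+\alpha_L)$ is invariant. This is the first half of (K).

If $e_L\pi=\pi$, then $M_{L,L+1}$ is generically nonzero on $E_\pi$. The variety $\bar E_\pi=SL_2^{(L)}\cdot E_\pi$ has dimension $d+1$. It lies in the space obtained from $R^\kappa$ by allowing the entry $F=M_{L+1,L}$, and $F$ does not vanish identically on it.

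**Lemma 4.3.** *If $e_L\pi=\pi$ and $E_\rho\subset\bar E_\pi$, then $e_L\rho=\pi$.*

*Proof.* Take a generic block-diagonal $M\in E_\rho$, and $g\in SL_2^{(L)}$ with $gMg^{-1}\in E_\pi$. If $M_{L,L+1}\neq0$, then $g\in\mathsf B$ and $\rho=\pi$.

Otherwise, $g$ preserves all $x_a$ and changes only the block containing $L$. By Lemma 3.1, $\pi$ and $\rho$ agree outside that block. If the block is a singleton, we are done. If it is an arc $\{a,L\}$, then $a$ is a singleton of $\pi$. In type o its label is $\mathsf r$ by (3.4), because this two-site block has rank $2$ on $[1,4]$ both before and after conjugation. ∎

Let $\sigma'$ be $\sigma$ with its last sign changed. The variety $\bar Z_\sigma=SL_2^{(L)}\cdot Z_\sigma$ is a birational image of $SL_2^{(L)}\times_{\mathsf B}Z_\sigma$, since $g\mathsf B$ is the $\sigma_L\hbar$-eigenline of the $2\times 2$ block of $gMg^{-1}$. It has dimension $d+2$.

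The locus $F=\hbar=0$ in $\bar Z_\sigma$ lies in $E$, so it has codimension at least two. Formula (4.1) then gives
$$\operatorname{div}_{\bar Z_\sigma}F=[Z_\sigma]+[Z_{\sigma'}].$$
The locus $\hbar=0$ is the sweep of $\bigcup_{\pi\sim\sigma}E_\pi$. Its components have dimension $d+1$, so they are among the $\bar E_\pi$ with $e_L\pi=\pi$.

Cut in both orders and sum over $\sigma$. For some integers $n_\pi$,
$$\sum_{e_L\pi=\pi}n_\pi\operatorname{div}_{\bar E_\pi}F=2\sum_\rho m_\rho[E_\rho].$$
Lemma 4.3 separates this into the identities
$$n_\pi\operatorname{div}_{\bar E_\pi}F=2\sum_{e_L\rho=\pi}m_\rho[E_\rho].$$
The multidegree of $\operatorname{div}_{\bar E_\pi}F$ in $R^\kappa$ equals that of the stable variety $\bar E_\pi$ in the enlarged space. It is therefore $\tau_L$-invariant. This gives the second half of (K) and proves Theorem 4.1. ∎

### 4.4. Conclusion

*Proof of Theorem B.* Theorem 4.1 provides a solution for each listed $k$, after setting $\mathsf l=\mathsf r$ in type i with $k\ge2$. It is nonzero, since at $z=s=0$ its entries are positive multiples of a power of $A$. Its coefficients are homogeneous in $A,s$. After division by their greatest common divisor, it stays nonzero at every numerical value $(A,s)\ne(0,0)$.

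By Proposition 2.1, it remains to exclude type o with $k=1$. Such a solution would have degree at most $L^2$.

Consider the pattern $\rho=\mathsf r^j\mathsf l^{L-j}$. The $\tau_i$ with $i\ne j$ generate a Weyl group $W_j$ of type $C_j\times C_{L-j}$. Let $\Pi$ be the product of $r(\alpha)$ over its positive short roots and of $A+\alpha$ over its positive long roots. By (F) and (K), $\psi_\rho/\Pi$ is $W_j$-invariant.

This quotient is a polynomial, since a pole at $\alpha=-A$ or $\alpha=B$ would force one at $\alpha=A$ or $\alpha=-B$. For $0<j<L$ it is divisible by $A+\alpha_j$, hence by all $4j(L-j)$ images of this factor. These are the factors found in [PZJ, §2.3.2]. Their total degree is
$$j(2j-1)+(L-j)(2L-2j-1)+4j(L-j)=L(2L-1)>L^2.$$
So $\psi_\rho=0$ for every $j$. By (F), all entries without arcs vanish.

On the other hand, Proposition 2.1 shows that the image in type i is a nonzero multiple of the level one solution of Theorem 4.1. The arc-free entry of that solution is nonzero and homogeneous of degree $L(L-1)$ in $z,A,s$. By the same divisibility argument, it is a nonzero numerical multiple of $\prod_{i<j}r(z_i-z_j)$. This is a contradiction.

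The assertion about the lowest degree follows from the degrees in Proposition 2.1. ∎

**Remark.** Neither theorem holds without its hypothesis.

- For $\omega=0$, $k=2$ and $L\ge2$, the locus where all $x_a$ are distinct is open, nonempty and of dimension less than $d$. So $E$ is not equidimensional.
- For $\epsilon=A$ and $s=2A$, the vector $\prod_i(A+2z_i)\,(\mathsf l-\mathsf r)^{\otimes L}$ solves the type o system, although $\epsilon/s=\frac12$. We do not classify the solutions at rational loop weights.

## Appendix A. Equidimensionality for $k\ge3$

Let $\omega\ge1$ and $L=2$. By (3.3) and induction on $k$, it suffices to show that $uC'$ lies in the union $E^{\rm top}$ of the $E_\pi$, where $C'$ is the arc component of level $k-2$. We use Proposition 3.6, whose proof needs only the list of top-dimensional components.

Let $M=uM'$ with $M'\in C'$ and $M'_{12}\ne0$. Write $M'$ in blocks as in Lemma 3.3. We normalize it by two conjugations in $G$.

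- Let $\mathbf b_0$ be the diagonal of $\mathbf b$, and put $g=(\mathbf b\mathbf b_0^{-1})^{-1/2}$. Conjugating by $\operatorname{diag}(g,(g^*)^{-1})$ replaces $\mathbf b$ by $g\mathbf bg^*=\mathbf b_0$.
- For strictly upper triangular $y\in R_1^{--}$, conjugating by $\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$ replaces $\mathbf p$ by $\mathbf p-\mathbf by\mathbf b$. So we can arrange $\mathbf p=\mathbf p^*$.

The equations now give $2\mathbf p\in u^{k-2}\mathbb C[[u]]$, with coefficient $\pm X_{12}$ at $u^{k-2}$, and $\mathbf c\in u^{k-2}R_1$.

Delete the entries of $M$ with $j-i\ge N-1$, which do not affect membership in any component. The blocks of $M$ are then as follows.

- The upper right block is $u$ times a diagonal matrix.
- The diagonal blocks are $X_{12}u^{k-1}$ times diagonal matrices.
- The lower left block is $u^{k-1}$ times a diagonal matrix, plus entries on open axes.

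If such an $M$ anticommutes with some $D_\sigma$, then $(M+\hbar D_\sigma)^2\equiv\hbar^2$ for all $\hbar$. Proposition 3.6 then gives $M\in E^{\rm top}$.

If $\omega=1$, then $k-1$ is odd. The matrix $D_{++}$ anticommutes with $u$ and with entries on open axes. It therefore anticommutes with $M$, and we are done.

If $\omega=2$, then $D_{+-}$ anticommutes with $M$ provided $X_{12}=0$. For generic $M'\in C'$, the vectors $(M'_{12},M'_{13})$ and $(X_{12},X_{13})$ are linearly independent. An example has $\mathbf a=0$, $\mathbf b$ diagonal, and $u^{2-k}\mathbf c$ nonzero exactly on the orbit of $(1,2)$. So an element of $SL_2^{(2)}$ moves a generic $M'$ to a point of $C'$ with $X_{12}=0$ and $M'_{12}\ne0$.

Thus a generic point of $uC'$ lies in $SL_2^{(2)}\cdot(E^{\rm top}\cap\mathfrak n_2)$. Each component $Y$ of $E^{\rm top}\cap\mathfrak n_2$ has dimension at least $d-1$. Its sweep lies in $E$ by (3.1), and either equals $Y$ or has dimension $d$. In both cases the sweep lies in $E^{\rm top}$. ∎
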